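\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Ehr}{{\rm Ehr}}
\newcommand{\nz}{{\rm nz}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\dD}{{\mathcal D}}
\newcommand{\qQ}{{\mathcal Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\title[Roots of Ehrhart polynomials of arbor polytopes]
{Roots of Ehrhart polynomials of arbor polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chapoton conjectured that the Ehrhart polynomial of an arbor polytope
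has all its roots in the real interval $[-1,0]$. This paper proves the
conjecture for arbors of height at most one and disproves it in
general. The positive result covers the polytopes $\mathcal{Q}_{n,k}$,
for which the weaker property of magic positivity was established by
Athanasiadis, Xiao and Yan. An explicit counterexample of height two
and size $89$ is given, and the roots which arise from arbors of height
two are shown to be dense in the complex plane. The same counterexample
and density statement apply to the polynomials which enumerate lattice
points by the size of their support. The values of the height and of
the size of the root for which the conjecture always holds are
determined.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\tau$ be an \emph{arbor} of \emph{size} $n$, that is, a rooted
tree whose vertices are nonempty sets which partition
$[n] = \{1, 2,\dots,n\}$. For a vertex $v$, write $\dD(v)$ for the
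union of $v$ and all its descendants. This paper is concerned with the
\emph{arbor polytope} $\qQ_\tau$ of Chapoton~\cite{Cha25}, which
consists of the points $x \in \RR_{\ge 0}^n$ satisfying
\begin{equation} \label{eq:def}
\sum_{i \in \dD(v)} x_i \le |\dD(v)|
\end{equation}
for every vertex $v$ of $\tau$. It is a lattice polytope of dimension
$n$. Its \emph{Ehrhart polynomial} $\Ehr(\qQ_\tau, t)$, evaluated at a
nonnegative integer $m$, counts the lattice points of $m\qQ_\tau$. Its
\emph{$h^\ast$-polynomial} is
$(1-t)^{n+1} \sum_{m \ge 0} \Ehr(\qQ_\tau, m) t^m$.

The \emph{height} of $\tau$ is the largest number of edges on a path
from the root to a leaf. For $0 \le k < n$, the arbor $\tau_{n,k}$
which consists of a root with $n-k$ elements and $k$ singleton children
has height at most one. Its polytope is
\[ \qQ_{n,k} = \{ x \in \RR_{\ge 0}^n : x_1,\dots,x_k \le 1, \
   x_1 + \cdots + x_n \le n \}. \]
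These polytopes, together with the cube $\qQ_{n,n}$, are the subject of
the work of Athanasiadis, Xiao and Yan~\cite{AXY26}, which was partly
motivated by the following conjecture.

\begin{conjecture} \label{conj:roots}
{\rm (Chapoton~\cite{Cha25}; see \cite[Conjecture~1.2]{AXY26})}
If $\tau$ is an arbor, then every complex root of $\Ehr(\qQ_\tau, t)$
belongs to the real interval $[-1,0]$.
\end{conjecture}

Earlier work has established consequences of this statement. Let us
write
\begin{equation} \label{eq:magic}
n! \, \Ehr(\qQ_\tau, t) = \sum_{i=0}^n c_i(\tau) \, t^i (1+t)^{n-i}.
\end{equation}
Conjecture~\ref{conj:roots} implies that all $c_i(\tau)$ are
nonnegative. This property, called \emph{magic positivity}, in turn
forces the $h^\ast$-polynomial to be real-rooted, by a theorem of
Br\"and\'en \cite[Theorem~4.2]{Bra06}. Magic positivity was proven for
$\qQ_{n,k}$ in \cite[Theorem~1.4]{AXY26}, by an approach inspired by
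that of Avila, Ferroni and Morales~\cite{AFM26}. Athanasiadis and
Chapoton~\cite{AC26} then introduced the larger class of preorder
polytopes. They noted that Ehrhart polynomials in that class can have
nonreal roots, restated Conjecture~\ref{conj:roots} for arbors, and
conjectured magic positivity for all preorders. The last conjecture
was recently proven by Thawinrak \cite[Corollary~1.2]{Tha26b}. It
follows that the \emph{real} roots of $\Ehr(\qQ_\tau, t)$ always lie in
$[-1,0]$. Whether all roots are real has, to our knowledge, remained
open even for $\qQ_{n,k}$.

Our first result answers this question for all arbors of height at most
one, with no restriction on the sizes of their vertices.

\begin{theorem} \label{thm:real}
If $\tau$ has height at most one, then all roots of
$\Ehr(\qQ_\tau, t)$ are real and belong to $[-1,0)$. In particular,
this holds for $\Ehr(\qQ_{n,k}, t)$ for all $n,k$.
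\end{theorem}

The situation changes at height two. Our results there apply also to
the polynomial
\[ h(\tau, t) = \sum_{x \in \qQ_\tau \cap \NN^n} t^{\nz(x)}, \]
where $\nz(x)$ is the number of nonzero coordinates of $x$. This
polynomial is real-rooted for $\tau = \tau_{n,k}$
\cite[Remark~2.3]{AXY26} and $\gamma$-positive for all preorders
\cite{Tha26a, Zho26}. Its real-rootedness for all preorders was
conjectured in \cite[Conjecture~5.3]{AC26} and disproven by
Thawinrak~\cite{Tha26a}. We show that real-rootedness fails within the
class of arbors, for both polynomials.

\begin{theorem} \label{thm:counter}
There is an arbor $\rho$ of height two and size $89$ such that both
$\Ehr(\qQ_\rho, t)$ and $h(\rho, t)$ have nonreal roots. In particular,
Conjecture~\ref{conj:roots} is false.
\end{theorem}

One might hope to repair the conjecture by replacing $[-1,0]$ with a
disc, a strip or a half-plane. Our third result, an analogue of Sokal's
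theorem on chromatic roots~\cite{Sok04}, shows that no proper closed
subset of $\CC$ will do.

\begin{theorem} \label{thm:dense}
As $\tau$ ranges over the arbors of height two, the roots of
$\Ehr(\qQ_\tau, t)$ form a dense subset of $\CC$, and so do the roots
of $h(\tau, t)$. Both statements remain true if $\tau$ ranges instead
over the arbors (of any height) whose vertices are all singletons.
\end{theorem}

All three theorems rest on a recursion for certain power series, given
in Section~\ref{sec:rec}. Theorem~\ref{thm:real} is proven in
Section~\ref{sec:real}, where the coefficients of one such series are
shown to form a Sturm sequence. Sections~\ref{sec:counter}
and~\ref{sec:dense} contain the proofs of Theorems~\ref{thm:counter}
and~\ref{thm:dense}; the latter disproves Conjecture~\ref{conj:roots}
independently of the arithmetic in the former. Section~\ref{sec:gen}
extends Theorem~\ref{thm:real} and determines exactly for which heights
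and root sizes the conjecture always holds
(Theorem~\ref{thm:classify}).

We write $\NN = \{0, 1, 2,\dots\}$ and denote by $|x|$ the sum of the
coordinates of a vector $x$ and by $[z^j] H$ the coefficient of $z^j$
in $H$. All power series in $z$ are formal.

\section{A recursion}
\label{sec:rec}

In this section we express $\Ehr(\qQ_\tau, t)$ and $h(\tau, t)$ as
constant terms of power series which are built recursively from the
leaves to the root. Recursions along the tree for invariants of arbor
polytopes go back to~\cite{Cha25}.

Only the cardinalities of the vertices of an arbor matter to us. We
write $\tau = (r; \tau_1,\dots,\tau_k)$ if the root of $\tau$ has $r$
elements and $\tau_1,\dots,\tau_k$ are the arbors rooted at its
children, and $\tau = (r)$ if $k=0$. An exponent in such a list
indicates repetition. Let $L$ be the shift operator
\[ L \Bigl( \sum_{j \ge 0} a_j z^j \Bigr) =
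   \sum_{j \ge 0} a_{j+1} z^j. \]
Given $W \in \QQ[t][[z]]$, we define
$X_\tau = X_\tau(t;z) \in \QQ[t][[z]]$ for
$\tau = (r; \tau_1,\dots,\tau_k)$ by
\begin{equation} \label{eq:rec}
X_\tau = L^r \bigl( W^r X_{\tau_1} \cdots X_{\tau_k} \bigr).
\end{equation}
We denote this series by $F_\tau$, $G_\tau$ and $\Gamma_\tau$ when $W$
is equal to
\[ (1+z)^{t+1}, \qquad (1+z)(t+z) \qquad \text{and} \qquad t+z+z^2, \]
respectively. When expanded, part (a) of the following statement gives
the formula of \cite[Corollary~3.1]{Tha26b} in the case of arbors; for
$\qQ_{n,k}$ it appears in \cite[Section~4]{AXY26}.

\begin{proposition} \label{prop:rec}
For every arbor $\tau$ of size $n$:
\begin{itemize}
\item[(a)] $\Ehr(\qQ_\tau, t) = F_\tau(t;0)$.
\item[(b)] $h(\tau, t) = G_\tau(t;0) =
(1+t)^n \, \Gamma_\tau \bigl( t/(1+t)^2; 0 \bigr)$.
\end{itemize}
\end{proposition}

\begin{proof}
We show by induction on $n$ that, for $m \in \NN$,
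\begin{align}
F_\tau(m;z) &= \sum_{x \in m\qQ_\tau \cap \NN^n} (1+z)^{mn-|x|},
\label{eq:F} \\
G_\tau(t;z) &= \sum_{x \in \qQ_\tau \cap \NN^n} t^{\nz(x)}
(1+z)^{n-|x|}. \label{eq:G}
\end{align}
Let $\tau = (r; \tau_1,\dots,\tau_k)$, where $k \ge 0$. A lattice point
$x$ of $m\qQ_\tau$ consists of a lattice point $x'$ of
$m\qQ_{\tau_1} \times \cdots \times m\qQ_{\tau_k}$ and a vector
$y \in \NN^r$ with $|y| \le M$, where
\[ M = mr + \bigl( m(n-r) - |x'| \bigr) \ge 0. \]
Moreover, $mn - |x| = M - |y|$. For every scalar $u$ we have
\[ (1+z)^M + u \sum_{i=1}^M (1+z)^{M-i} = (1 + uL) (1+z)^M. \]
Applying this once for each coordinate of $y$, and using
$L^r(z^{r-i} H) = L^i H$ for $0 \le i \le r$, we get
\begin{align*}
\sum_{y \in \NN^r, \, |y| \le M} u^{\nz(y)} (1+z)^{M-|y|}
&= (1+uL)^r (1+z)^M \\
&= L^r \bigl( (u+z)^r (1+z)^M \bigr).
\end{align*}
Setting $u=1$ and summing over $x'$ yields~\eqref{eq:F}. Setting $m=1$
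and $u=t$, and summing over $x'$ with weight $t^{\nz(x')}$,
yields~\eqref{eq:G}. Taking $z=0$ proves (a) and the first equality
in~(b).

For the second, note that
\begin{equation} \label{eq:scale}
(LH)(\lambda z) = \lambda^{-1} L \bigl( H(\lambda z) \bigr)
\end{equation}
for $\lambda \ne 0$, and that
$(1 + \lambda z)(t + \lambda z) = \lambda^2 (t/\lambda^2 + z + z^2)$
for $\lambda = 1+t$. By induction,
$G_\tau(t; \lambda z) = \lambda^n \, \Gamma_\tau(t/\lambda^2; z)$ for
this value of $\lambda$.
\end{proof}

For an arbor with a single vertex, of cardinality $b$, the recursion
gives
\begin{equation} \label{eq:leaf}
F_{(b)}(t;z) = \sum_{j \ge 0} \binom{bt+b}{b+j} z^j
= \binom{bt+b}{b} S_b(t;z),
\end{equation}
where
\begin{equation} \label{eq:S}
S_b(t;z) = \sum_{j \ge 0}
\frac{bt (bt-1) \cdots (bt-j+1)}{(b+1)(b+2) \cdots (b+j)} \, z^j.
\end{equation}

\section{Real-rootedness}
\label{sec:real}

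The goal of this section is Theorem~\ref{thm:real}. We first describe a
class of power series which is closed under products and in which a
vanishing coefficient always lies between two coefficients of opposite
signs.

Let $\cC$ be the set of series $H \in \RR[[z]]$ with $H(0) = 1$ such
that
\begin{equation} \label{eq:class}
(1+z) \, \frac{H'(z)}{H(z)} = c - z \int_0^1 \frac{d\nu(s)}{1+sz}
\end{equation}
for some $c \in \RR$ and some nonzero, finite, positive Borel measure
$\nu$ on $[0,1]$. The integral is taken coefficientwise. The left-hand
side of~\eqref{eq:class} turns products into sums. It is equal to $a$
for $H = (1+z)^a$, and to
\[ -s - z \, \frac{s(1-s)}{1+sz} \]
for $H = 1/(1+sz)$. Hence $\cC$ is closed under products, under
multiplication by $(1+z)^a$ for $a \in \RR$, and under division by
$1+sz$ for $s \in [0,1]$.

\begin{lemma} \label{lem:sign}
Let $H = \sum_{i \ge 0} a_i z^i \in \cC$. If $j \ge 1$ and $a_j = 0$,
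then $a_{j-1} a_{j+1} < 0$.
\end{lemma}

\begin{proof}
We use induction on $j$, for all elements of $\cC$ at once. For
$s \in [0,1]$, let
\[ H_s = \frac{H}{1+sz} = \sum_{i \ge 0} a_i(s) z^i. \]
Then $H_s \in \cC$, and $a_i(s)$ is a polynomial in $s$ with
$a_i(0) = a_i$. Multiply~\eqref{eq:class} by $H$ and compare the
coefficients of $z^j$. Since $a_j = 0$, this gives
\begin{equation} \label{eq:mean}
(j+1) \, a_{j+1} = - \int_0^1 a_{j-1}(s) \, d\nu(s).
\end{equation}

We claim that $a_{j-1}(s) \ne 0$ for all $s \in [0,1]$. For $j=1$ this
holds because $a_0(s) = 1$. Suppose that $j \ge 2$ and
$a_{j-1}(s) = 0$. Then $a_j(s) = a_j - s a_{j-1}(s) = 0$. On the other
hand, the induction hypothesis, applied to $H_s$ and the index $j-1$,
gives $a_{j-2}(s) a_j(s) < 0$. This contradiction proves the claim.

By continuity, $a_{j-1}(s)$ has the same nonzero sign as
$a_{j-1}(0) = a_{j-1}$ throughout $[0,1]$. Since $\nu$ is positive and
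nonzero, \eqref{eq:mean} shows that $a_{j+1}$ has the opposite sign.
\end{proof}

\begin{lemma} \label{lem:S}
For every positive integer $b$ and every $t \in [-1,0)$, the series
$S_b(t;z)$ belongs to $\cC$.
\end{lemma}

\begin{proof}
We begin with a classical fact, which is the first step in the
continued fraction expansion of a Stieltjes transform. Let $\mu$ be a
probability measure on $[0,1]$ with moments $m_j$, and let
\[ S(z) = \int_0^1 \frac{d\mu(s)}{1+sz} =
   \sum_{j \ge 0} (-1)^j m_j z^j. \]
Then there is a finite positive measure $\nu$ on $[0,1]$ such that
\begin{equation} \label{eq:recip}
\frac{1}{S(z)} = 1 + m_1 z - z^2 \int_0^1 \frac{d\nu(s)}{1+sz}.
\end{equation}
By comparing coefficients of $z^2$, the mass of $\nu$ must be the
variance $m_2 - m_1^2$ of $\mu$.

To prove~\eqref{eq:recip}, suppose first that the support of $\mu$
consists of $N$ points. The rational function
$g(w) = \int d\mu(s)/(w-s)$ has negative derivative and passes from
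$+\infty$ to $-\infty$ between consecutive poles. So its $N-1$ zeros
$\xi_i$ are simple and lie in $[0,1]$, and
\[ \frac{1}{g(w)} = w - m_1 - \sum_{i=1}^{N-1} \frac{\nu_i}{w-\xi_i},
   \qquad \nu_i = - \frac{1}{g'(\xi_i)} > 0. \]
As $g(-1/z) = -zS(z)$, this is~\eqref{eq:recip} for the measure with
mass $\nu_i$ at $\xi_i$. An arbitrary $\mu$ is a weak limit of finitely
supported probability measures on $[0,1]$. The corresponding measures
$\nu$ have mass at most one, so a subsequence converges weakly, and
\eqref{eq:recip} passes to the limit coefficientwise.

Now let $p = -bt \in (0,b]$ and let $\mu$ be the beta distribution with
density proportional to $s^{p-1} (1-s)^{b-p}$. Its moments are
\[ m_j = \frac{p(p+1) \cdots (p+j-1)}{(b+1)(b+2) \cdots (b+j)}, \]
so that $S(z) = S_b(t;z)$ by~\eqref{eq:S}. Its variance is positive, so
$\nu \ne 0$. The relations $(b+j) m_j = (p+j-1) m_{j-1}$ for $j \ge 1$
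amount to
\[ z(1+z) S'(z) + (b+pz) S(z) = b. \]
Dividing by $zS(z)$ and using~\eqref{eq:recip}, we find that
\[ (1+z) \, \frac{S'(z)}{S(z)}
   = \frac{b}{z} \Bigl( \frac{1}{S(z)} - 1 \Bigr) - p
   = (bm_1 - p) - z \int_0^1 \frac{b \, d\nu(s)}{1+sz}, \]
which has the form~\eqref{eq:class}.
\end{proof}

\begin{proposition} \label{prop:sturm}
Let $r, k$ and $b_1,\dots,b_k$ be positive integers and let $e \ge r$
be real. Define polynomials $R_j(t)$ by
\begin{equation} \label{eq:R}
\sum_{j \ge 0} R_j(t) z^j = (1+z)^{et+r} \prod_{i=1}^k S_{b_i}(t;z).
\end{equation}
Then $R_r(t)$ has degree $r$ and has $r$ distinct roots in $(-1,0)$.
Each of these roots $\theta$ satisfies
$R_{r+1}(\theta) R'_r(\theta) < 0$.
\end{proposition}

\begin{proof}
We follow Sturm's method. Note that $R_0 = 1$ and $\deg R_j \le j$.
Since $S_b(0;z) = 1$, we have $R_j(0) = \binom{r}{j}$. The series
$S_b(-1;-z) = \sum_{j \ge 0} b z^j/(b+j)$ has positive coefficients,
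while $(1-z)^{r-e}$ has nonnegative coefficients and constant term one.
Therefore
\begin{equation} \label{eq:alt}
(-1)^j R_j(-1) > 0 \qquad \text{for all } j \ge 0.
\end{equation}

Let $V(t)$ be the number of sign changes in $R_0(t),\dots,R_r(t)$,
defined for those $t \in [-1,0]$ at which none of these polynomials
vanishes. Only finitely many points are excluded, and $V(-1) = r$,
$V(0) = 0$.

Let $\theta \in (-1,0)$ be an excluded point. By Lemma~\ref{lem:S} and
the closure properties of $\cC$, the series~\eqref{eq:R} belongs to
$\cC$ for $t = \theta$. If $R_j(\theta) = 0$ with $1 \le j < r$, then
$R_{j-1}$ and $R_{j+1}$ have opposite signs near $\theta$, by
Lemma~\ref{lem:sign}. The triple $R_{j-1}, R_j, R_{j+1}$ then has
exactly one sign change on either side of $\theta$. Thus $V$ can jump
at $\theta$ only if $R_r(\theta) = 0$. In that case the jump comes from
the pair $R_{r-1}, R_r$ alone and has absolute value at most one. Since
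$V$ falls from $r$ to $0$, the polynomial $R_r$ has at least $r$
distinct roots in $(-1,0)$.

It follows that $R_r$ has degree $r$, that its roots are simple, and
that $V$ decreases by one as $t$ increases through each root $\theta$.
The last property means that $R_{r-1}(\theta) R'_r(\theta) > 0$.
Lemma~\ref{lem:sign} gives $R_{r-1}(\theta) R_{r+1}(\theta) < 0$, and
so $R_{r+1}(\theta) R'_r(\theta) < 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The roots of $\binom{bt+b}{b}$ are the numbers $-i/b$ for $i \in [b]$.
By~\eqref{eq:leaf}, this settles the case of height zero. For
$\tau = (r; (b_1),\dots,(b_k))$ with $k \ge 1$,
Proposition~\ref{prop:rec} and Equation~\eqref{eq:leaf} give
\[ \Ehr(\qQ_\tau, t) = R_r(t) \prod_{i=1}^k \binom{b_i t + b_i}{b_i}, \]
where $R_r$ is defined by~\eqref{eq:R} with $e = r$. Now apply
Proposition~\ref{prop:sturm}. This covers $\qQ_{n,k}$ for $k<n$, and
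the cube $\qQ_{n,n}$ has Ehrhart polynomial $(t+1)^n$.
\end{proof}

\begin{remark} \label{rem:magic} \rm
Since $t + a = a(1+t) + (1-a)t$, a factor $t+a$ of $\Ehr(\qQ_\tau, t)$
corresponds to a factor $a + (1-a)t$ of $\sum_i c_i(\tau) t^i$. Thus,
in height at most one, the latter polynomial has nonnegative
coefficients and only real roots, and the sequence of the $c_i(\tau)$
is log-concave and unimodal. In particular, the polynomials
$f_{n,k}(t)$, which by \cite[Proposition~3.2]{AXY26} enumerate parking
preferences by the number of unlucky cars, are real-rooted.
\qed
\end{remark}

\section{A counterexample}
\label{sec:counter}

Here we establish Theorem~\ref{thm:counter}. Let
$\sigma_k = (1; (1)^k)$ be the star with $k$ leaves, all of whose
vertices are singletons, and let
\[ \rho = (2; \sigma_{54}, \sigma_1^{16}). \]
So the root of $\rho$ has two elements and seventeen singleton
children. One of the children carries $54$ singleton leaves and each of
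the others carries one. The size of $\rho$ is $2 + 55 + 32 = 89$.
Because the root has two elements, the series of its subarbors are
needed only modulo $z^3$.

To detect nonreal roots we use the following observation. If a real
polynomial $a_0 + a_1 y + a_2 y^2 + \cdots$ with $a_0 \ne 0$ has roots
$y_i$, then $\sum_i y_i^{-2} = (a_1^2 - 2a_0 a_2)/a_0^2$. Hence it has
a nonreal root whenever
\begin{equation} \label{eq:test}
a_1^2 < 2 a_0 a_2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
All congruences are modulo $z^3$. By \eqref{eq:rec} and \eqref{eq:leaf}
we have $F_{\sigma_k} = (t+1)^k L \bigl( (1+z)^{t+1} S_1^k \bigr)$,
where
\[ S_1 = 1 + \frac{t}{2} z + \frac{t(t-1)}{6} z^2 +
   \frac{t(t-1)(t-2)}{24} z^3 + \cdots. \]
Expanding, we obtain
\begin{equation} \label{eq:star}
\begin{split}
\frac{F_{\sigma_k}}{(t+1)^k} \equiv {} & \frac{(k+2)t+2}{2}
+ \frac{t \bigl( (k+3)(3k+4)t + 8k+12 \bigr)}{24} \, z \\
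& + \frac{(k+2) t \bigl( (k+1)(k+4)t^2 + 2kt - 4 \bigr)}{48} \, z^2.
\end{split}
\end{equation}
The cases $k=1$ and $k=54$ give
\begin{align*}
(F_{\sigma_1})^{16} &\equiv (t+1)^{16}
\Bigl( \frac{3t+2}{2} \Bigr)^{14} (A_0 + A_1 z + A_2 z^2), \\
(1+z)^{2t+2} F_{\sigma_{54}} &\equiv
(t+1)^{54} (B_0 + B_1 z + B_2 z^2),
\end{align*}
where
\begin{align*}
A_0 &= (9t^2 + 12t + 4)/4, \\
A_1 &= (84t^3 + 116t^2 + 40t)/3, \\
A_2 &= (535t^4 + 739t^3 + 238t^2 - 12t)/3, \\
B_0 &= 28t + 1, \\
B_1 &= (1801t^2 + 306t + 8)/4, \\
B_2 &= (27397t^3 + 6225t^2 + 380t + 6)/6.
\end{align*}
By Proposition~\ref{prop:rec}~(a),
\[ \Ehr(\qQ_\rho, t) =
   \frac{(t+1)^{70} (3t+2)^{14}}{24 \cdot 2^{14}} \, P(t), \]
where $P = 24 (A_0 B_2 + A_1 B_1 + A_2 B_0)$ is the quintic
\[ 668981 t^5 + 1023845 t^4 + 463348 t^3 + 55066 t^2 + 2136 t + 24. \]
We have
\[ 16^5 P \Bigl( \frac{y-11}{16} \Bigr) =
   -646215 - 6577927 y - 699967158 y^2 + \cdots. \]
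Here $a_1^2 < 5 \cdot 10^{13}$ and $2a_0 a_2 > 7 \cdot 10^{14}$, so
\eqref{eq:test} holds and $P$ has nonreal roots. (They are
approximately $-0.6878 \pm 0.0019 \, i$.)

We turn to $h(\rho, t)$. From $\Gamma_{(1)} = 1+z$ we get
\[ \Gamma_{\sigma_k} = \sum_{j \ge 0}
   \left( \binom{k+1}{j} + t \binom{k}{j+1} \right) z^j. \]
In particular, $\Gamma_{\sigma_1} = 1 + t + 2z + z^2$ and
\[ \Gamma_{\sigma_{54}} \equiv
   (1+54t) + (55 + 1431t) z + (1485 + 24804t) z^2. \]
Consequently,
\[ \Gamma_\rho(t;0) = [z^2] \, (t+z+z^2)^2 (\Gamma_{\sigma_1})^{16} \,
   \Gamma_{\sigma_{54}} = (1+t)^{14} \tilde{P}(t), \]
where
\[ \tilde{P}(t) = 24804 t^5 + 100719 t^4 + 111688 t^3 + 10564 t^2
   + 232 t + 1. \]
The polynomial
$\tilde{P}(y-2) = -33935 + 59544 y - 226628 y^2 + \cdots$
satisfies~\eqref{eq:test}, since $a_1^2 < 4 \cdot 10^9$ and
$2a_0 a_2 > 10^{10}$. Thus $\tilde{P}$ has a nonreal root $\xi$. The
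solutions of $t = \xi (1+t)^2$ are nonreal, and they are roots of
$h(\rho, t)$ by Proposition~\ref{prop:rec}~(b).
\end{proof}

\section{Density}
\label{sec:dense}

We now prove Theorem~\ref{thm:dense}. The idea is that, when many
copies of a small arbor are attached to a vertex, their contribution
to~\eqref{eq:rec} becomes an exponential after rescaling. Doing this at
two levels produces, in the limit, one of the truncated binomial
expansions
\[ T_{r,c}(x) = \sum_{i=0}^r \binom{r+c}{i} x^i, \]
where $r, c$ are positive integers.

The roots of $T_{r,c}$ are studied in detail in~\cite{JN09}. We only
need to know that their arguments are dense, and we deduce this from
the following theorem of Szeg\H{o}~\cite{Sze24} (see also~\cite{PV97}).
If $E_r(x) = \sum_{i=0}^r x^i/i!$, then the set of accumulation points
of the roots of the polynomials $E_r(rx)$, for $r \ge 1$, is the curve
\[ \Sigma = \{ x \in \CC : |x e^{1-x}| = 1, \ |x| \le 1 \}. \]

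\begin{lemma} \label{lem:szego}
For every nonempty open set $\Omega \subseteq \CC \sm \{0\}$, there
exist positive integers $p, q, r, c$ and a point $x \in \Omega$ such
that $T_{r,c}(qx/p) = 0$.
\end{lemma}

\begin{proof}
Let $\Omega'$ be the union of the sets $\lambda \Omega$ over all
positive rational numbers $\lambda$. We must show that $\Omega'$
contains a root of some $T_{r,c}$. The set $\Omega'$ is open, is
invariant under positive rational scaling, and contains the whole open
ray from the origin through any point of $\Omega$. Every such ray meets
$\Sigma$, because $|x e^{1-x}|$ vanishes at the origin and is at least
one on the unit circle. By Szeg\H{o}'s theorem, $\Omega'$ contains a
root of $E_r(rx)$ for some $r \ge 1$, and hence a root of $E_r(x)$.

As $c \to \infty$, the polynomials $T_{r,c}(x/(r+c))$ converge to
$E_r(x)$ locally uniformly. By Hurwitz's theorem, one of them has a
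root in $\Omega'$, and then so does $T_{r,c}(x)$.
\end{proof}

For the rest of this section, $X$ stands for either $F$ or $G$, and $W$
for the corresponding series. Thus $w_0 := W(t;0)$ is $1$ or $t$. We
set
\[ \kappa_\tau(t) = \frac{[z^1] \, X_\tau(t;z)}{X_\tau(t;0)} \]
and consider the arbors $\alpha = (1)$ and $\beta = (1; (1))$.
From~\eqref{eq:rec},
\begin{align*}
F_\alpha &= (t+1) \Bigl( 1 + \frac{t}{2} z + \cdots \Bigr), \\
F_\beta &= (t+1) \Bigl( \frac{3t+2}{2} + \frac{t(7t+5)}{6} z + \cdots
\Bigr), \\
G_\alpha &= (1+t) + z, \\
G_\beta &= (1+3t+t^2) + 2(1+t) z + z^2.
\end{align*}
Hence the ratio $\varphi = \kappa_\beta/\kappa_\alpha$ is equal to
\begin{equation} \label{eq:phi}
\frac{2(7t+5)}{3(3t+2)} \quad \text{if } X = F, \qquad \qquad
\frac{2(1+t)^2}{1+3t+t^2} \quad \text{if } X = G.
\end{equation}
In both cases $\varphi$ is nonconstant, and the functions $w_0$,
$X_\alpha(t;0)$, $X_\beta(t;0)$, $\kappa_\alpha$ and $\kappa_\beta$
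have no zeros or poles in $\CC \sm \RR$.

Given positive integers $p, q, r, c$ and $N$, let
\[ \omega_N = \bigl( r; \, (c; \alpha^{pN}), \, \beta^{qN} \bigr). \]
This arbor has height two. Let $\tilde{\omega}_N$ be obtained from it
by replacing the displayed vertices of cardinalities $r$ and $c$ with
paths of $r$ and $c$ singletons. The former children of each of these
two vertices are attached to the last vertex of its path. All vertices
of $\tilde{\omega}_N$ are singletons.

\begin{proposition} \label{prop:limit}
Let $t_0 \in \CC \sm \RR$ satisfy $T_{r,c}(q \varphi(t_0)/p) = 0$ and
let $U$ be a neighborhood of $t_0$. For all sufficiently large $N$,
both $X_{\omega_N}(t;0)$ and $X_{\tilde{\omega}_N}(t;0)$ have a root
in $U$.
\end{proposition}

\begin{proof}
Let $W_N = W(t; z/N)$ and
\[ Y_N = \left( \frac{X_\alpha(t; z/N)}{X_\alpha(t;0)} \right)^{pN},
   \qquad
   Z_N = \left( \frac{X_\beta(t; z/N)}{X_\beta(t;0)} \right)^{qN}. \]
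The coefficient of $z$ in $\log Y_N$ is $p \kappa_\alpha$, and that of
$z^j$ is $N^{1-j}$ times a function which is independent of $N$ and
holomorphic on $\CC \sm \RR$. A similar remark applies to $Z_N$. So, as
$N \to \infty$,
\[ W_N \to w_0, \qquad Y_N \to \exp(p \kappa_\alpha z), \qquad
   Z_N \to \exp(q \kappa_\beta z), \]
in the sense that each coefficient converges locally uniformly for
$t \in \CC \sm \RR$. By~\eqref{eq:rec} and~\eqref{eq:scale},
\begin{equation} \label{eq:rescaled}
\frac{X_{\omega_N}(t; z/N)}
{N^{r+c} X_\alpha(t;0)^{pN} X_\beta(t;0)^{qN}}
= L^r \bigl( W_N^r \, Z_N \, L^c (W_N^c \, Y_N) \bigr).
\end{equation}
The constant term of the right-hand side is a fixed polynomial in
finitely many coefficients of $W_N$, $Y_N$ and $Z_N$. It therefore
converges, locally uniformly on $\CC \sm \RR$, to
\[ w_0^{r+c} \sum_{i=0}^r \frac{(q \kappa_\beta)^i}{i!} \,
   \frac{(p \kappa_\alpha)^{r+c-i}}{(r+c-i)!}
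   = \frac{(p \, w_0 \kappa_\alpha)^{r+c}}{(r+c)!} \,
   T_{r,c} \Bigl( \frac{q \varphi}{p} \Bigr). \]
This rational function of $t$ vanishes at $t_0$, and it is not
identically zero because $\varphi$ is nonconstant. Hurwitz's theorem
gives the assertion for $\omega_N$.

For $\tilde{\omega}_N$, Equation~\eqref{eq:rescaled} holds with the
operators $H \mapsto L^j (W_N^j H)$, for $j = r$ and $j = c$, replaced
by the $j$th iterates of $H \mapsto L(W_N H)$. Since the limit $w_0$ of
$W_N$ does not involve $z$, the limit function is unchanged and the
same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $U$ be an open disc in $\CC \sm \RR$. Then $\varphi(U)$ is a
nonempty open subset of $\CC \sm \{0\}$. Lemma~\ref{lem:szego} provides
$p, q, r, c$ and $t_0 \in U$ which satisfy the hypothesis of
Proposition~\ref{prop:limit}. Hence, for large $N$, the disc $U$
contains roots of $X_{\omega_N}(t;0)$ and of
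$X_{\tilde{\omega}_N}(t;0)$. By Proposition~\ref{prop:rec}, the choices
$X = F$ and $X = G$ prove the statements on $\Ehr(\qQ_\tau, t)$ and
$h(\tau, t)$, respectively.
\end{proof}

\section{Generalizations}
\label{sec:gen}

Theorem~\ref{thm:real} can be extended in two directions. First, for an
arbor $\tau$ of size $n$ and a positive integer $d$, let
$\qQ_{\tau,d}$ be defined like $\qQ_\tau$, except that the inequality
of the root becomes $x_1 + \cdots + x_n \le d$. For
$\tau = \tau_{n,k}$ this is the polytope $\qQ_{n,d,k}$, whose Ehrhart
polynomial is magic positive for $d \ge n$ by
\cite[Theorem~5.1]{AXY26}. The next statement strengthens that
conclusion.

\begin{theorem} \label{thm:d}
If $\tau$ has size $n$ and height at most one, and $d \ge n$, then all
roots of $\Ehr(\qQ_{\tau,d}, t)$ are real and belong to $[-1,0)$.
\end{theorem}

\begin{proof}
In height zero the Ehrhart polynomial is $\binom{dt+n}{n}$, with roots
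$-i/d$ for $i \in [n]$. Let $\tau = (r; (b_1),\dots,(b_k))$ with
$k \ge 1$. In the proof of Proposition~\ref{prop:rec}, passing from
$\qQ_\tau$ to $\qQ_{\tau,d}$ increases $M$ by $(d-n)m$. Hence
\[ \Ehr(\qQ_{\tau,d}, t) = R_r(t) \prod_{i=1}^k
   \binom{b_i t + b_i}{b_i}, \]
where $R_r$ is defined by~\eqref{eq:R} with $e = r + d - n \ge r$, and
Proposition~\ref{prop:sturm} applies.
\end{proof}

The case of height zero shows that the assumption $d \ge n$ cannot be
dropped. Second, Conjecture~\ref{conj:roots} survives in height two
when the root is a singleton. In terms of the height and the size of
the root, this is as far as it goes.

\begin{theorem} \label{thm:classify}
Let $\ell \ge 0$ and $r \ge 1$ be integers. The conclusion of
Conjecture~\ref{conj:roots} holds for all arbors of height $\ell$ whose
root has $r$ elements if and only if $\ell \le 1$ or
$(\ell, r) = (2,1)$.
\end{theorem}

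\begin{proof}
We use the notation of Section~\ref{sec:dense}, with $X = F$. The case
$\ell \le 1$ is Theorem~\ref{thm:real}.

Suppose that $(\ell, r) = (2,1)$, so that
$\tau = (1; \tau_1,\dots,\tau_k)$, where $k \ge 1$ and each $\tau_i$
has height at most one. By~\eqref{eq:rec},
\[ \Ehr(\qQ_\tau, t) = \psi(t) \prod_{i=1}^k \Ehr(\qQ_{\tau_i}, t),
   \qquad \psi(t) = t + 1 + \sum_{i=1}^k \kappa_{\tau_i}(t). \]
In view of Theorem~\ref{thm:real}, it suffices to show that the zeros
of $\psi$ lie in $(-1,0)$. If $\tau_i = (b)$, then
$\kappa_{\tau_i} = bt/(b+1)$. If $\tau_i$ has height one and its root
has $j$ elements, then $\kappa_{\tau_i} = R_{j+1}/R_j$, where these
polynomials are defined by~\eqref{eq:R} from the leaves of $\tau_i$,
with both $e$ and $r$ replaced by $j$. By Proposition~\ref{prop:sturm},
this rational function grows at most linearly, and its poles are
simple, lie in $(-1,0)$ and have negative residues. In both cases
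$\kappa_{\tau_i}(0) = 0$ and $\kappa_{\tau_i}(-1) < 0$ (see
\eqref{eq:alt}), and $\kappa_{\tau_i}(m) \ge 0$ for $m \in \NN$
by~\eqref{eq:F}. We conclude that $\psi(-1) < 0 < \psi(0)$ and that
\[ \psi(t) = \lambda t + \lambda' - \sum_{\theta}
   \frac{u_\theta}{t - \theta}, \]
where $\lambda \ge 1$, $\lambda' \in \RR$, the sum is over a finite
subset of $(-1,0)$, and all $u_\theta$ are positive. The imaginary part
of $\psi(t)$ has the sign of that of $t$, so $\psi$ has only real
zeros. Moreover, $\psi$ is increasing on $(-\infty, -1]$ and on
$[0, \infty)$, so it has no zeros in these intervals.

Suppose next that $\ell = 2$ and $r \ge 2$. The polynomial
$T_{r,1}(x) = (1+x)^{r+1} - x^{r+1}$ has the nonreal root
$1/(\zeta - 1)$, where $\zeta$ is a primitive $(r+1)$st root of unity.
By~\eqref{eq:phi}, $\varphi$ is a M\"obius transformation with real
coefficients, so it takes this value at a nonreal point $t_0$.
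Proposition~\ref{prop:limit}, with $p = q = c = 1$, shows that the
Ehrhart polynomial of $\qQ_{\omega_N}$ has a nonreal root for large
$N$.

Finally, let $\ell \ge 3$ and $r \ge 1$. By induction on $\ell$, there
is an arbor $\sigma$ of height $\ell-1$ such that $F_\sigma(t;0)$ has a
nonreal root. For $\tau = (r; \sigma^{r+1})$, the polynomial
\[ \Ehr(\qQ_\tau, t) = [z^r] \, (1+z)^{r(t+1)} F_\sigma(t;z)^{r+1} \]
is divisible by $F_\sigma(t;0)$, because in each term of the expansion
at least one of the $r+1$ factors $F_\sigma$ contributes its constant
term. Thus it has a nonreal root as well.
\end{proof}

For arbors whose vertices are all singletons, it follows that the
conjecture holds in height at most two. It fails in height three, as
shown by $\tilde{\omega}_N$ for $r=2$, $p=q=c=1$ and large $N$.

We close with three problems which our methods leave open. The first is
suggested by the fact that all our counterexamples rely on branching,
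the second by Theorem~\ref{thm:real}, and the third by
Remark~\ref{rem:magic}.

\begin{question} \rm
(a) Does Conjecture~\ref{conj:roots} hold for linear arbors, that is,
when every vertex has at most one child?

(b) Is $h(\tau, t)$ real-rooted for every arbor of height one?

(c) Is the sequence $c_0(\tau),\dots,c_n(\tau)$ of
Equation~\eqref{eq:magic} log-concave for every arbor $\tau$?
\end{question}

\end{document}
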